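\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\title{Sparse domination with memory and dimensionless maximal regularity for non-reversible Kolmogorov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove maximal $L^p$ regularity, $1<p<\infty$, with respect to an arbitrary invariant measure, for Kolmogorov operators with a constant, possibly degenerate noise matrix $\sigma$ and drift $b+Bx+\sigma G(x)$. The constants are independent of the dimension and depend on $G$ only through its Lipschitz constant. No symmetry, sector condition or information on the density of the measure is needed. The class contains the Langevin operator and all hypoelliptic Ornstein--Uhlenbeck operators. For the latter, such an estimate was to our knowledge available only for $p=2$. In the elliptic case we also bound the Riesz vector under a one-sided condition on the drift. The underlying square function estimates come from the sparse domination of processes with memory of Domelevo, Petermichl and \v Skreb, run on an exponential clock.
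\end{abstract}

\section{Introduction}

\subsection{A short summary}

Let $L$ be the negative generator of a diffusion with invariant measure $\mu$. The problem of maximal regularity asks whether $u$ and $Lu$ control, in $L^p(\mu)$, the second derivatives of $u$ in the directions of the noise. We are concerned with diffusions that are neither reversible nor elliptic. The paper has an analytic part and a probabilistic part.

\begin{itemize}
\item On the analytic side, we answer the question positively for all $1<p<\infty$ when the drift is affine up to a Lipschitz term acting in the directions of the noise. We also bound the first derivatives in the directions reached after $j$ commutators by the power $j+\frac12$ of the operator. For elliptic operators, the first order bound needs only a lower bound on the Bakry--\'Emery curvature, and the second order bound allows a dissipative linear part of any size. All constants are dimensionless.

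\item On the probabilistic side, we use the device of \cite{DPS} for a process with memory: its forcing is cut at stopping times, and each old piece is left to evolve under the homogeneous, contractive equation. In \cite{DPS} this is applied along the background radiation and relies on reversibility. We apply it to a process driven by random signs and exponential waiting times, along one frozen trajectory of the diffusion. This gives two-sided square function tools for non-symmetric Feynman--Kac semigroups.
\end{itemize}

\subsection{Detailed introduction}

For reversible diffusions, dimensionless bounds for the Riesz vector go back to Meyer \cite{Meyer} and Bakry \cite{Bakry}. The stochastic representations of Gundy--Varopoulos \cite{GV} and X.-D.~Li \cite{Li} led to the sharp order in $p$ \cite{BO} and to the weighted bounds of \cite{DPS}. Recent work treats general complete manifolds for $p<2$ \cite{CJLL}, and for $p>2$ under a gradient estimate \cite{CDLY}. In all these results the generator is self-adjoint.

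Much less is known without symmetry. For elliptic Ornstein--Uhlenbeck operators on $\R^d$, the domain in $L^p(\mu)$ was found by Lunardi \cite{Lun} for $p=2$ and by Metafune, Pr\"uss, Rhandi and Schnaubelt \cite{MPRS} for all $p$. Maas and van Neerven \cite{MvN} treat linear drifts in infinite dimension under a sector condition. For nonlinear drifts, Da Prato and Lunardi \cite{DL} obtain dimensionless second order estimates for gradient systems and $p=2$.

For degenerate Ornstein--Uhlenbeck operators, Farkas and Lunardi \cite{FL} proved maximal regularity in $L^2(\mu)$. We know of no counterpart for $p\ne2$; see \cite{LMP} for a survey. The estimates for the Langevin operator in \cite{HN} are also Hilbertian. With respect to Lebesgue measure there is an $L^p$ theory \cite{Bou,BCLP,DY}, but its constants depend on the dimension. It does not transfer directly to an invariant probability measure, which is not doubling and is in general not explicit.

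There are two obstacles to the method of \cite{DPS}. First, the stochastic model of the Riesz vector runs along the time-reversed diffusion. Without reversibility, the Poisson extension of a function is not a martingale along that process, and differential subordination is lost. Second, for a degenerate operator the memory of the model contains a Jordan block and grows polynomially, while the hitting time of the background radiation has no first moment. We avoid the first obstacle by freezing the trajectory and putting all the randomness in a clock. This clock produces resolvents, and we remove the Jordan block by using polynomials of the resolvent that vanish to high order.

Several ingredients are borrowed. Besides \cite{DPS} and its discrete time predecessor \cite{Lacey}, we use the scheme ``intertwining and two square functions'' of \cite{Bakry,CD,MvN}, the transference method \cite{CW}, and Bismut formulas obtained from a control, as in \cite{GW,WZ}. The clock uses the self-decomposability of the exponential law \cite{GL}. Norm inequalities for martingales interlaced with contractions are known \cite{BO,vNV}. For a scalar constant potential, our square function estimates also follow from the known $H^\infty$ calculus \cite{HP}. That case suffices for Theorem~\ref{T:deg}, whereas Theorem~\ref{T:ell} uses matrix potentials of unbounded size. We do not obtain the optimal growth of the constants in $p$.

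\section{Kolmogorov operators with an invariant measure}

Let $\sigma$ be a $d\times m$ matrix and let $F:\R^d\to\R^d$ be smooth, with
\begin{equation}\label{onesided}
\langle\nabla F(x)\xi,\xi\rangle\leqslant\kappa|\xi|^2\qquad(x,\xi\in\R^d)
\end{equation}
for some $\kappa\geqslant0$. The equation $\dd X_s=F(X_s)\dd s+\sqrt2\,\sigma\dd W_s$ has a global solution, which depends smoothly on its starting point. Its Jacobian solves $J_s'=\nabla F(X_s)J_s$, so $\|J_s\|\leqslant e^{\kappa s}$. We put
\[
P_s\phi(x)=\E_x\phi(X_s),\qquad L=-\operatorname{tr}(\sigma\sigma^*\nabla^2)-F\cdot\nabla .
\]
Throughout, $\mu$ is any Radon measure with $\mu P_s=\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Functions take values in a Euclidean space $H$, on which no constant will depend. Derivatives are measured in the Hilbert--Schmidt norm $|\cdot|$, and coefficient matrices in the operator norm $\|\cdot\|$. We work under one of the following hypotheses.

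\begin{hypothesis}[Degenerate case]\label{H:deg}
$F(x)=b+Bx+\sigma G(x)$, where $G:\R^d\to\R^m$ is smooth and its derivatives of positive order are bounded. There are $k\geqslant0$, $\Lambda\geqslant1$ and $m\times m$ matrices $C_0,\dots,C_k$ with
\[
B^{k+1}\sigma=\sum_{i=0}^kB^i\sigma C_i,\qquad \|B\|,\ \|\sigma\|,\ \|C_i\|,\ \sup_x\|\nabla G(x)\|\leqslant\Lambda .
\]
We write $D_j=(B^j\sigma)^*\nabla$ and $D=(D_0,\dots,D_k)$, and take $\kappa=\Lambda+\Lambda^2$.
\end{hypothesis}

By the Cayley--Hamilton theorem, every pair $(B,\sigma)$ satisfies such a relation. Under the Kalman rank condition, $k$ can be taken to be the number of commutators needed to span $\R^d$.

\begin{hypothesis}[Elliptic case]\label{H:ell}
$m=d$, $\sigma=I$, and $F$ satisfies \eqref{onesided}. We write $k=0$ and $D=D_0=\nabla$.
\end{hypothesis}

\subsection{Probabilistic representation of the gradient}

A \emph{potential} is a continuous map $V:\R^d\to\operatorname{End}(H)$. It is \emph{dissipative} if $\langle V(x)h,h\rangle\leqslant0$ for all $x,h$. Define $M(r,s)$, $r\leqslant s$, by $\partial_sM(r,s)=M(r,s)V(X_s)$ and $M(r,r)=I$. The associated Feynman--Kac semigroup and its resolvents are
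\[
S_s\phi(x)=\E_x[M(0,s)\phi(X_s)],\qquad R_t=\int_0^\infty e^{-s/t}S_s\,\frac{\dd s}t .
\]
If $V$ is dissipative, every $M(r,s)$ is a contraction, and $S_s$ is a strongly continuous contraction semigroup on $L^p(\mu)$. If $S_s=e^{-s\sL}$ decays exponentially, then $\sL^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}S_s\dd s$ for $\alpha>0$.

For $\phi\in C_b^1$, differentiation under the expectation gives
\begin{equation}\label{inter}
\nabla P_s\phi(x)=\E_x[J_s^*\nabla\phi(X_s)].
\end{equation}
Thus $\nabla$ intertwines $P_s$ with the semigroup of the potential $(\nabla F)^*$.

Under Hypothesis~\ref{H:deg} we rewrite \eqref{inter} in terms of $D$. For $v=(v_0,\dots,v_k)\in(\R^m)^{k+1}$ put
\[
\Pi v=\sum_{i=0}^kB^i\sigma v_i,\qquad(\mathbf Cv)_i=v_{i-1}+C_iv_k\quad(v_{-1}=0),
\]
and let $\iota_j$ embed $\R^m$ as the $j$-th block. Then $D=\Pi^*\nabla$ and $B\Pi=\Pi\mathbf C$. Hence $\nabla F\,\Pi=\Pi\bB^*$, where $\bB=(\mathbf C+\iota_0\nabla G\,\Pi)^*$. It follows that $D$ intertwines $P_s$ with the semigroup of the potential $\bB$. This potential has the form
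\begin{equation}\label{jordan}
\bB(x)=N+U(x),\qquad(N\omega)_j=\omega_{j+1}\quad(\omega_{k+1}=0).
\end{equation}
Here $U$ is supported in the block column $0$ and the block row $k$. In particular $U_{ji}=0$ for $i>j$. Moreover $\|\bB(x)\|\leqslant\Lambda_1$ for some $\Lambda_1=\Lambda_1(k,\Lambda)$.

\paragraph{Convention.}
Under Hypothesis~\ref{H:deg} we put $a=2\kappa+\Lambda_1+1$ and $A=0$. Under Hypothesis~\ref{H:ell} we allow any $a>\kappa$ and any constant matrix $A$ on $H$ with $-A$ dissipative. In both cases
\[
\sL=a+A+L,\qquad S_s=e^{-s(a+A)}P_s,\qquad R_t=(I+t\sL)^{-1}.
\]
By \eqref{inter}, $S_s$ has norm at most $e^{-(a-\kappa)s}$ on $C_b^1$. The letter $C$ denotes constants that depend only on the exponents involved, and also on $k,\Lambda$ under Hypothesis~\ref{H:deg}.

\begin{lemma}\label{L:repr}
Let $q(x)=x^n(1-x)^{n'}$ with integers $n>\alpha>0$ and $n'\geqslant0$. There is $c=c(\alpha,n,n')>0$ such that for $g\in C_b^1$
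\[
\sL^{-\alpha}g=c\int_0^\infty t^\alpha q(R_t)g\,\frac{\dd t}t ,
\]
with absolute convergence in $C_b^1$.
\end{lemma}

\begin{proof}
We have $q(R_t)=\int_0^\infty h(s/t)S_s\,\dd s/t$, where $h(s)$ is $s^{n-1}e^{-s}$ times a polynomial. Also $\int_0^\infty t^{\alpha-2}h(s/t)\dd t=s^{\alpha-1}\int_0^\infty h(u)u^{-\alpha}\dd u$, and the last integral converges absolutely. Now apply Fubini's theorem. Replacing $S_s$ by $e^{-s}$ shows that the constant is positive.
\end{proof}

\section{Processes with memory and sparse operators}

Let $(\F_n)_{0\leqslant n\leqslant n_0}$ be a filtration on a probability space. The next definition is that of \cite{DPS}.

\begin{definition}
Stopping times $T^0\leqslant T^1\leqslant\cdots$, with $E_j=\{T^j<\infty\}$, are \emph{sparse} if $\Prob(E\cap E_{j+1})\leqslant\frac12\Prob(E)$ for all $E\in\F_{T^j}$ contained in $E_j$. The associated \emph{sparse operator} is
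\[
\mathcal S(Y)=\sum_{j\geqslant0}\E[Y|\F_{T^j}]\chi_{E_j}.
\]
\end{definition}

\begin{definition}\label{D:memory}
Let $\xi_n=\pm1$ be adapted, with $\E[\xi_n|\F_{n-1}]=0$. Let $K_n$ be adapted linear contractions of $H$, and let $\psi_n$ be bounded, $H$-valued and $\F_{n-1}$-measurable. The \emph{process with memory} forced by $\psi$ is
\[
Z_0=0,\qquad Z_n=K_n(Z_{n-1}+\xi_n\psi_n).
\]
We write $Z^*=\max_n|Z_n|$ and $Y=(\sum_n|\psi_n|^2)^{1/2}$.
\end{definition}

The contraction $K_n$ may depend on $\xi_n$, so $Z$ need not have mean zero. Its mean will be the operator that we want to estimate.

\section{Main results}

In all statements $1<p<\infty$. We begin with the degenerate case.

\begin{theorem}[Maximal regularity]\label{T:deg}
Assume Hypothesis~\ref{H:deg}. There are $a=a(k,\Lambda)$ and $C=C(p,k,\Lambda)$ such that, for every invariant measure $\mu$ and all $g\in C_c^\infty(\R^d)$,
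\begin{align}
\|D_j(a+L)^{-j-1/2}g\|_p&\leqslant C\|g\|_p\qquad(0\leqslant j\leqslant k),\label{first}\\
\|D_0^2(a+L)^{-1}g\|_p&\leqslant C\|g\|_p .\label{second}
\end{align}
In particular $\|\sigma^*(\nabla^2u)\sigma\|_p\leqslant C(\|Lu\|_p+a\|u\|_p)$ for $u\in C_c^\infty(\R^d)$.
\end{theorem}

In the elliptic case the drift may be much larger.

\begin{theorem}[Dissipative drifts]\label{T:ell}
Assume Hypothesis~\ref{H:ell}. There is $C_p$, depending only on $p$, such that the following holds for every invariant measure $\mu$ and all $g\in C_c^\infty(\R^d)$.
\begin{itemize}
\item[(i)] $\|\nabla(a+L)^{-1/2}g\|_p\leqslant C_p\|g\|_p$ for every $a>\kappa$.
\item[(ii)] Suppose $F(x)=Bx+G(x)$, where $B$ is any dissipative matrix, the derivatives of $G$ of positive order are bounded, and $\|\nabla G\|\leqslant\Lambda$ with $\Lambda>0$. Then $\|\nabla^2(a+L)^{-1}g\|_p\leqslant C_p\|g\|_p$ for every $a\geqslant3\Lambda$.
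\end{itemize}
\end{theorem}

When $F=-\nabla\varphi$ and $\dd\mu=e^{-\varphi}\dd x$, part (i) is Bakry's theorem. We turn to the probabilistic statements behind these estimates.

\begin{theorem}[Sparse domination of $Z$]\label{T:sparse}
For $Z$ as in Definition~\ref{D:memory} there is a sparse sequence with $Z^*\leqslant5\,\mathcal S(Y)$ almost surely. Consequently $\|Z^*\|_{L^p}\leqslant10\,pp'\,\|Y\|_{L^p}$.
\end{theorem}

Put $\Phi(x)=x^2(1-x)$ and $\|(\phi_n)\|_{p,2}=\|(\sum_n|\phi_n|^2)^{1/2}\|_p$.

\begin{theorem}[Square functions]\label{T:square}
Let $R_t$ be the resolvents associated with any dissipative potential. Let $t_n=\theta2^{-n}$, where $\theta>0$ and $n$ runs over a finite set of integers. Then
\begin{align}
\Big\|\sum_n\Phi(R_{t_n})\phi_n\Big\|_p&\leqslant C_p\|(\phi_n)\|_{p,2},\label{synth}\\
\|(\Phi(R_{t_n})\phi)\|_{p,2}&\leqslant C_p\|\phi\|_p ,\label{anal}
\end{align}
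with $C_p$ depending only on $p$.
\end{theorem}

\section{The stochastic process $Z$}

This section contains the proof of Theorem~\ref{T:sparse}.

\subsection{Weak type estimate}

\begin{lemma}\label{L:weak}
If $\lambda>0$ is $\F_0$-measurable, then $\Prob(Z^*>\lambda|\F_0)\leqslant2\lambda^{-1}\E[Y|\F_0]$.
\end{lemma}

\begin{proof}
Let $\psi_n'=\psi_n$ if $\sum_{i\leqslant n}|\psi_i|^2\leqslant\lambda^2$, and $\psi_n'=0$ otherwise. This sequence is predictable, and the process $Z'$ that it forces equals $Z$ on $\{Y\leqslant\lambda\}$. Since $K_n$ is a contraction,
\[
\E[|Z_n'|^2|\F_{n-1}]\leqslant\E[|Z'_{n-1}+\xi_n\psi'_n|^2|\F_{n-1}]=|Z_{n-1}'|^2+|\psi_n'|^2 .
\]
Stopping when $|Z'|$ first exceeds $\lambda$ gives
\[
\lambda^2\,\Prob(Z'^*>\lambda|\F_0)\leqslant\E[\min(Y,\lambda)^2|\F_0]\leqslant\lambda\,\E[Y|\F_0].
\]
It remains to add $\Prob(Y>\lambda|\F_0)\leqslant\lambda^{-1}\E[Y|\F_0]$.
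\end{proof}

\subsection{Sparse domination}

\paragraph{Stopping procedure.}
Put $T^0=0$. Given $T^j$, let $Y_j=\E[Y|\F_{T^j}]$ and let $Z^j$ be the process forced by $\psi_n\chi_{\{n>T^j\}}$. Define
\[
T^{j+1}=\inf\{n:|Z_n^j|>4Y_j\}.
\]
We have $T^{j+1}>T^j$ on $E_j$, so the procedure ends after finitely many steps.

\paragraph{Sparsity.}
Where $Y_j=0$ we have $Y=0$ almost surely, and so $T^{j+1}=\infty$. On $\{T^j=i,\ Y_j>0\}$, apply Lemma~\ref{L:weak} to $Z^j$, with the filtration $(\F_{n\vee i})_n$ and $\lambda=4Y_j$. This gives $\Prob(E_{j+1}|\F_{T^j})\leqslant\frac12$ on $E_j$.

\paragraph{Domination.}
Let $\widetilde Z^j$ be forced by $\psi_n\chi_{\{T^j<n\leqslant T^{j+1}\}}$. It vanishes outside $E_j$, and $Z=\sum_j\widetilde Z^j$ by linearity. Before $T^{j+1}$ we have $|\widetilde Z^j_n|=|Z^j_n|\leqslant4Y_j$. At time $T^{j+1}$ the norm increases by at most $|\psi_{T^{j+1}}|$. This quantity is $\F_{T^{j+1}}$-measurable and at most $Y$, hence at most $Y_{j+1}$. After $T^{j+1}$ the piece $\widetilde Z^j$ only undergoes contractions. Therefore, for all $n$,
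\[
|\widetilde Z_n^j|\leqslant4Y_j\chi_{E_j}+Y_{j+1}\chi_{E_{j+1}} .
\]
Summing over $j$ gives $Z^*\leqslant5\,\mathcal S(Y)$.

\subsection{$L^p$ estimates}

Let $w\geqslant0$ and $w_j=\E[w|\F_{T^j}]$. Denote by $Y^*$ and $w^*$ the maximal functions of the martingales closed by $Y$ and $w$. By sparsity and Doob's inequality,
\begin{align*}
\E[\mathcal S(Y)w]=\sum_j\E[Y_jw_j\chi_{E_j}]&\leqslant2\sum_j\E[Y_jw_j\chi_{E_j\setminus E_{j+1}}]\\
&\leqslant2\,\E[Y^*w^*]\leqslant2pp'\|Y\|_{L^p}\|w\|_{L^{p'}} .
\end{align*}
This proves Theorem~\ref{T:sparse}.\qed

\section{Square functions without symmetry}

We now prove Theorem~\ref{T:square}. Let $\mathcal M\phi(r)=\sup_{h>0}h^{-1}\int_r^{r+h}|\phi|$. We use the Fefferman--Stein theorem \cite{FS}: $\mathcal M$ is bounded on $L^p(\R;\ell^q)$ for $1<p,q<\infty$.

\subsection{One frozen trajectory}

Let $M(r,s)$, $r\leqslant s$, be a continuous family of contractions with $M(r,r)=I$ and $M(r,s)M(s,s')=M(r,s')$. Then $\mathcal T_s\phi(r)=M(r,r+s)\phi(r+s)$ is a contraction semigroup on $L^p(\R;H)$. Put $\cR_t=\int_0^\infty e^{-s/t}\mathcal T_s\,\dd s/t$. The resolvent identity gives
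\begin{equation}\label{halving}
\cR_{t/2}(I+\cR_t)=2\cR_t .
\end{equation}
We first prove \eqref{synth} and \eqref{anal} for $\cR_t$ on the line. We may assume that $n=1,\dots,n_0$ and that the $\phi_n$ are bounded.

\paragraph{The clock.}
Take fair signs $\xi_n$ and standard exponential variables $e_n$, all independent. Put
\[
\rho_{n_0+1}=t_{n_0+1}e_{n_0+1},\qquad\rho_n=\rho_{n+1}+t_ne_n\chi_{\{\xi_n=-1\}} .
\]
Since $(1+tz/2)^{-1}\cdot\frac12(1+(1+tz)^{-1})=(1+tz)^{-1}$, downward induction shows that $\rho_n$ is exponential with mean $t_n$. Conditioning on $\xi_n$ gives
\[
\E[\xi_n\mathcal T_{\rho_n}]=\tfrac12\cR_{t_n/2}(I-\cR_{t_n}).
\]
Let $\psi_n=\cR_{t_n}(I+\cR_{t_n})\phi_n$. By \eqref{halving},
\begin{equation}\label{model}
\sum_n\Phi(\cR_{t_n})\phi_n(r)=\E Z(r),\qquad Z(r)=\sum_n\xi_nM(r,r+\rho_n)\psi_n(r+\rho_n).
\end{equation}

\paragraph{The memory.}
For each realization of the clock, change variables from $r$ to $y=r+\rho_1$. This preserves Lebesgue measure. For fixed $y$, the point
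\[
y_n=r+\rho_n=y-\sum_{i<n}t_ie_i\chi_{\{\xi_i=-1\}}
\]
is $\F_{n-1}$-measurable, where $\F_n$ is generated by $\xi_i,e_i$ for $i\leqslant n$. So
\[
Z_n=M(y_{n+1},y_n)\big(Z_{n-1}+\xi_n\psi_n(y_n)\big),\qquad Z_0=0,
\]
is a process with memory, and $Z(r)=M(r,y_{n_0+1})Z_{n_0}$. Apply Theorem~\ref{T:sparse} for each $y$, integrate in $y$, and change variables back. We obtain
\begin{equation}\label{traj}
\int_\R\E|Z(r)|^p\dd r\leqslant C\int_\R\E\Big(\sum_n|\psi_n(r+\rho_n)|^2\Big)^{p/2}\dd r .
\end{equation}

The scalar kernel of $\cR_t(I+\cR_t)$ is at most $2t^{-1}e^{-s/2t}$. After a shift by $\rho\geqslant0$ it has a decreasing majorant on $(0,\infty)$ of integral $4+2\rho/t$. Hence
\[
|\psi_n(r+\rho_n)|\leqslant(4+2\rho_n/t_n)\,\mathcal M\phi_n(r).
\]
Each $\rho_n/t_n$ is standard exponential. By the triangle inequality in $L^{\max(p/2,1)}$ of the clock, the integrand on the right of \eqref{traj} is at most $C(\sum_n\mathcal M\phi_n(r)^2)^{p/2}$. Together with \eqref{model} and the Fefferman--Stein theorem, this proves \eqref{synth} on the line.

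After the reflection $r\mapsto-r$, the adjoint of $\cR_t$ is the resolvent of the family $M(-s,-r)^*$, which is of the same kind. So \eqref{anal} on the line follows by duality from \eqref{synth} in $L^{p'}$.

\subsection{Transference}

Let $\E_\mu=\int\E_x\,\mu(\dd x)$, so that each $X_s$ has distribution $\mu$. A trajectory of $X$ defines a family $M(r,s)$, which we extend to the line by using the zero potential at negative times. Write $\phi^X(s)=\phi(X_s)$ for $s\geqslant0$. By the Markov property, the conditional expectation of $\Phi(\cR_t)\phi^X(r)$ given $(X_s)_{s\leqslant r}$ is $\Phi(R_t)\phi(X_r)$. Therefore, for every $\ell>0$,
\[
\Big\|\sum_n\Phi(R_{t_n})\phi_n\Big\|_p\leqslant\Big(\frac1\ell\,\E_\mu\int_0^\ell\Big|\sum_n\Phi(\cR_{t_n})\phi_n^X(r)\Big|^p\dd r\Big)^{1/p}.
\]
Replace $\phi_n^X$ by $\phi_n^X\chi_{[0,\ell+\sqrt\ell]}$. The finitely many kernels are integrable, so this changes the right side by $o(1)$ as $\ell\to\infty$. The estimate on the line then bounds the right side by $C(1+\ell^{-1/2})^{1/p}\|(\phi_n)\|_{p,2}$. This proves \eqref{synth}, and \eqref{anal} transfers in the same way.\qed

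\medskip

Let $\mathcal A_t=\int_0^\infty e^{-s/t}P_s\,\dd s/t$. The same argument transfers the Fefferman--Stein theorem: for $1<p,q<\infty$ and arbitrary $s_n>0$,
\begin{equation}\label{FSA}
\Big\|\Big(\sum_n|\mathcal A_{s_n}\phi_n|^q\Big)^{1/q}\Big\|_p\leqslant C\Big\|\Big(\sum_n|\phi_n|^q\Big)^{1/q}\Big\|_p .
\end{equation}
Call a family of operators $(O_t)_{t>0}$ \emph{admissible} if $\|(O_{s_n}\phi_n)\|_{p,2}\leqslant C\|(\phi_n)\|_{p,2}$ for all finite sequences $s_n>0$. Since $|R_t\phi|\leqslant\mathcal A_t|\phi|$, every fixed polynomial in $R_t$ is admissible. So is
\begin{equation}\label{halfpower}
(t\sL)^{1/2}R_t=\frac1\pi\int_0^\infty(I-R_t)R_{ut}\,u^{-1/2}\dd u .
\end{equation}
Indeed $(I-R_t)R_{ut}=u^{-1}R_t(I-R_{ut})$, so this family is admissible with constant $C\min(1,u^{-1})$.

\section{Gradient bounds}

Put $D^t=(D_0,tD_1,\dots,t^kD_k)$.

\begin{lemma}\label{L:grad}
Under either hypothesis, for $1<\nu<2$, $\phi\in C_b^1$ and $s,t>0$,
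\begin{align}
s^{j+1/2}|D_jS_s\phi|&\leqslant C(P_s|\phi|^\nu)^{1/\nu}\qquad(0\leqslant j\leqslant k),\label{bismut}\\
t^{1/2}|D^tR_t^{k+2}\phi|&\leqslant C(\mathcal A_{2t}|\phi|^\nu)^{1/\nu}.\label{resgrad}
\end{align}
Hence the family $t^{1/2}D^tR_t^{k+2}$ is admissible on $C_b^1\cap L^p(\mu)$.
\end{lemma}

\begin{proof}
\emph{Integration by parts.} Fix $s$. Let $\zeta_r$ be a bounded adapted control such that the solution of
\[
\eta_r'=\nabla F(X_r)\eta_r-\sigma\zeta_r,\qquad\eta_0=w,
\]
vanishes at $r=s$. Shifting $W$ by $\varepsilon2^{-1/2}\int_0^\cdot\zeta_r\dd r$ then moves $X_s$ by $\varepsilon J_sw+o(\varepsilon)$. By \eqref{onesided} the displacement is also $O(\varepsilon)$ uniformly. Differentiating Girsanov's formula at $\varepsilon=0$ gives
\[
\nabla P_s\phi(x)\,w=2^{-1/2}\,\E_x\Big[\phi(X_s)\int_0^s\langle\zeta_r,\dd W_r\rangle\Big].
\]
Suppose that for $w=B^j\sigma e$, $e\in\R^m$, such a control is given by $\zeta_r=\Upsilon_re$ with $\|\Upsilon_r\|\leqslant\gamma$. (Under Hypothesis~\ref{H:ell}, $w=e$.) For a linear map $\Xi:\R^m\to H$ we get
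\[
\langle D_jP_s\phi(x),\Xi\rangle=2^{-1/2}\,\E_x\Big\langle\phi(X_s),\int_0^s\Xi\Upsilon_r^*\dd W_r\Big\rangle .
\]
H\"older's inequality and the Burkholder--Davis--Gundy inequality in Hilbert space yield
\begin{equation}\label{control}
|D_jP_s\phi|\leqslant C\gamma s^{1/2}(P_s|\phi|^\nu)^{1/\nu}.
\end{equation}

\emph{The elliptic control.} Take $\zeta_r=J_re/s$, so that $\eta_r=(1-r/s)J_re$. Then $\gamma=e^{\kappa s}/s$, and \eqref{bismut} follows because $a>\kappa$.

\emph{The degenerate control.} Let $s\leqslant1$ and $v(r)=e^{r\mathbf C}\iota_je$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ near $1$. Define
\[
\vartheta_k(r)=\chi(r/s)v_k(r),\qquad\vartheta_{i-1}=\vartheta_i'-C_i\vartheta_k\quad(i=k,\dots,0),
\]
and $\vartheta=(\vartheta_0,\dots,\vartheta_k)$. Then $\vartheta'=\mathbf C\vartheta+\iota_0\vartheta_{-1}$. Moreover $\vartheta=v$ near $0$ and $\vartheta=0$ near $s$. So $\eta=\Pi\vartheta$ goes from $B^j\sigma e$ to $0$, with the control
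\[
\zeta_r=\nabla G(X_r)\Pi\vartheta(r)-\vartheta_{-1}(r).
\]
The $k$-th block of $\mathbf C^l\iota_je$ vanishes for $l<k-j$. By Leibniz' rule, it follows that $|\vartheta_k^{(l)}|\leqslant Cs^{k-j-l}|e|$ on $[0,s]$ for $0\leqslant l\leqslant k+1$. Each $\vartheta_i$ involves at most $k-i$ derivatives of $\vartheta_k$, so $|\vartheta_i|\leqslant Cs^{i-j}|e|$ for $-1\leqslant i\leqslant k$. Thus \eqref{control} holds with $\gamma=Cs^{-j-1}$, which gives \eqref{bismut} for $s\leqslant1$.

For $s>1$, the intertwining and Jensen's inequality give
\[
|DP_s\phi|\leqslant e^{\Lambda_1(s-1)}P_{s-1}|DP_1\phi|\leqslant Ce^{\Lambda_1s}(P_s|\phi|^\nu)^{1/\nu}.
\]
Since $a\geqslant\Lambda_1+1$, \eqref{bismut} follows again.

\emph{Resolvents.} Insert \eqref{bismut} in
\[
R_t^{k+2}=\frac1{(k+1)!}\int_0^\infty(s/t)^{k+1}e^{-s/t}S_s\,\frac{\dd s}t .
\]
As $(s/t)^{k-j+1/2}e^{-s/t}\leqslant Ce^{-s/2t}$, Jensen's inequality gives \eqref{resgrad}. Finally, choose $\nu<\min(p,2)$ and use \eqref{FSA} with the exponents $p/\nu$ and $2/\nu$.
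\end{proof}

\section{Estimates for Kolmogorov operators}

We prove the first order estimates for all $H$-valued $g\in C_b^1\cap L^p(\mu)$. An integral over $[2^{-n_1},2^{n_1}]$ with respect to $\dd t/t$ is an integral over $\theta\in[1,2]$, with respect to $\dd\theta/\theta$, of finite sums over $t_n=\theta2^{-n}$. So it suffices to bound such sums uniformly.

We also use one qualitative fact. Suppose that $\nabla^2F$ is bounded and $g\in C_c^\infty$. The second variation equation gives $\|\nabla^2P_sg\|_\infty=O((1+s)e^{2\kappa s})$. Hence $(a+L)^{-1}g\in C_b^2$ whenever $a>2\kappa$.

\subsection{The elliptic case}

\begin{proof}[Proof of Theorem~\ref{T:ell} (i)]
We prove the estimate for $\sL=a+A+L$. By \eqref{inter}, $\nabla R_t=\bR_t\nabla$, where $\bR_t$ are the resolvents of the potential
\[
-(a+A)\otimes I+I\otimes(\nabla F)^*\quad\text{on }H\otimes\R^d .
\]
This potential is dissipative. Lemma~\ref{L:repr} with $q=x^2\Phi^2$ gives
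\[
\nabla\sL^{-1/2}g=c\int_0^\infty\Phi(\bR_t)\,\big[t^{1/2}\nabla R_t^2\big]\,\Phi(R_t)g\,\frac{\dd t}t .
\]
To a finite sum over $t_n$ apply, from left to right, \eqref{synth}, Lemma~\ref{L:grad} and \eqref{anal}. Its norm is at most $C_p\|g\|_p$. Fatou's lemma now gives
\begin{equation}\label{rieszA}
\|\nabla(a+A+L)^{-1/2}g\|_p\leqslant C_p\|g\|_p .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ell} (ii)]
Here $\kappa=\Lambda$. Let $\bS_s=e^{-s\bL}$ and $\bS_s^0=e^{-s\bL_0}$ be the semigroups of the potentials $-a+B^*+(\nabla G)^*$ and $-a+B^*$. On $L^p(\mu;\R^d)$, Duhamel's formula gives
\[
\|\bS_s\|\leqslant e^{-2\Lambda s},\qquad\|\bS_s-\bS_s^0\|\leqslant\Lambda se^{-2\Lambda s}.
\]
Put $\omega=\nabla(a+L)^{-1}g\in C_b^1$. By \eqref{inter}, $\omega=\bL^{-1}\nabla g$ and $\bL^{1/2}\omega=\nabla(a+L)^{-1/2}g$. So part (i) gives
\[
\|\bL^{1/2}\omega\|_p\leqslant C_p\|g\|_p,\qquad\|\omega\|_p\leqslant C_p\Lambda^{-1/2}\|g\|_p .
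\]
The generators $\bL$ and $\bL_0$ have the same domain. The formula
\[
\bL^{1/2}\omega=\frac1{2\sqrt\pi}\int_0^\infty(\omega-\bS_s\omega)s^{-3/2}\dd s
\]
and its analogue for $\bL_0$ show that $\|\bL_0^{1/2}\omega-\bL^{1/2}\omega\|_p\leqslant C\Lambda^{1/2}\|\omega\|_p$. Thus $\|\bL_0^{1/2}\omega\|_p\leqslant C_p\|g\|_p$.

By Duhamel's formula again, $\omega=\bL_0^{-1}\psi$ pointwise, where $\psi=\nabla g+(\nabla G)^*\omega$ belongs to $C_b^1\cap L^p(\mu)$. Hence $\bL_0^{1/2}\omega=\bL_0^{-1/2}\psi\in C_b^1\cap L^p(\mu)$. Applying \eqref{rieszA} to this function, with $H=\R^d$ and $A=-B^*$, gives $\|\nabla\omega\|_p\leqslant C_p\|g\|_p$.
\end{proof}

\subsection{The degenerate case}

Assume Hypothesis~\ref{H:deg}. Both parts of Theorem~\ref{T:deg} come from the following lemma.

\begin{lemma}\label{L:main}
Let $\beta\in\{0,\frac12\}$, $0\leqslant j\leqslant k$ and $g\in C_b^1\cap L^p(\mu)$. Then
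\[
D_j\sL^{-j-1/2-\beta}g=\sL^{-\beta}\gamma\quad\mu\text{-a.e.}
\]
for some $\gamma$ with $\|\gamma\|_p\leqslant C\|g\|_p$.
\end{lemma}

\begin{proof}
Write $R=R_t$. Its norm on $L^p(\mu)$ is at most $(1+t)^{-1}$.

\paragraph{Commutation.}
The intertwining with the potential $\bB$ and Duhamel's formula give, on $C_b^1$,
\begin{equation}\label{duhamel}
DS_s=S_sD+\int_0^sS_r\,\bB\,DS_{s-r}\,\dd r .
\end{equation}
Integrating against $e^{-s/t}\dd s/t$ gives $DR=RD+tR\bB DR$. Multiply the $j$-th block by $t^j$. By \eqref{jordan} this becomes
\[
D^tR=RD^t+R(N+tU^t)D^tR,\qquad U^t_{ji}=t^{j-i}U_{ji}.
\]
Since $U$ is lower triangular, $\|U^t\|\leqslant C(1+t)^k$. The matrix $N$ commutes with $R$, and $N^{k+1}=0$. Put
\[
\bR=R(I-RN)^{-1}=\sum_{l=0}^kR^{l+1}N^l .
\]
Then $D^tR=\bR D^t+t\bR U^tD^tR$. By telescoping,
\begin{equation}\label{tele}
D^tR^n=\bR^nD^t+t\sum_{i=0}^{n-1}\bR^{n-i}U^tD^tR^{i+1}.
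\end{equation}

\paragraph{Removing the Jordan block.}
Let $\Theta(x)=x^{k+3}(1-x)^{k+3}$. Since $(\bR-R)^{k+1}=0$, Taylor's formula reads
\[
\Theta(\bR)=\sum_{i=0}^k\frac1{i!}\Theta^{(i)}(R)(\bR-R)^i .
\]
Each $\Theta^{(i)}$ in this sum is divisible by $x^3(1-x)=x\Phi(x)$. So
\begin{equation}\label{factor}
\Theta(\bR)=R\,\Phi(R)\,Q(R,N)
\end{equation}
for a polynomial $Q$ that depends only on $k$.

Put $I_t=t^{1/2}D^t\Theta(R)R^{k+2}\Phi(R)g$. By \eqref{tele} and \eqref{factor},
\[
I_t=R\big[\Phi(R)\phi_t+\mathcal E_t\big],\qquad\phi_t=Q(R,N)\,\big[t^{1/2}D^tR^{k+2}\big]\,\Phi(R)g .
\]
The error $\mathcal E_t$ is a fixed linear combination of the terms
\[
t\,(I-RN)^{-1}\bR^{n-i-1}\,U^t\,\big[t^{1/2}D^tR^{k+2}\big]\,R^{i+1}\Phi(R)g,
\]
with $k+3\leqslant n\leqslant2k+6$ and $0\leqslant i<n$. By Lemma~\ref{L:grad}, such a term has norm at most $Ct(1+t)^{k-n}\|g\|_p$. Hence
\begin{equation}\label{error}
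\int_0^\infty\|\mathcal E_t\|_p\,\frac{\dd t}t\leqslant C\|g\|_p .
\end{equation}

\paragraph{Summation.}
Apply Lemma~\ref{L:repr} with $q=\Theta\,x^{k+2}\Phi$ and $\alpha=j+\frac12+\beta$. It gives
\[
D_j\sL^{-j-1/2-\beta}g=c\int_0^\infty t^\beta(I_t)_j\,\frac{\dd t}t ,
\]
with uniform convergence on $\R^d$. Let $O_t=(t\sL)^\beta R_t$. This family is admissible by \eqref{halfpower}, it commutes with $R_t$, and $t^\beta R_t=\sL^{-\beta}O_t$. Thus
\[
t^\beta I_t=\sL^{-\beta}\big[\Phi(R_t)O_t\phi_t+O_t\mathcal E_t\big].
\]
By \eqref{synth}, admissibility and \eqref{anal},
\[
\Big\|\sum_n\Phi(R_{t_n})O_{t_n}\phi_{t_n}\Big\|_p\leqslant C\|(\Phi(R_{t_n})g)\|_{p,2}\leqslant C\|g\|_p .
\]
Combining this with \eqref{error}, the integral truncated to $[2^{-n_1},2^{n_1}]$ equals $\sL^{-\beta}\gamma_{n_1}$, where $\|\gamma_{n_1}\|_p\leqslant C\|g\|_p$. Any weak limit point $\gamma$ of this sequence has the required properties.
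\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:deg}]
Estimate \eqref{first} is the case $\beta=0$ of Lemma~\ref{L:main}. For \eqref{second}, let $g\in C_c^\infty$, $u=\sL^{-1}g$ and $\omega=D_0u$. We know that $u\in C_b^2$. Also $Du\in L^p(\mu)$, since $|DS_sg|\leqslant e^{-s}P_s|Dg|$. Integrating \eqref{duhamel} in $s$ gives, pointwise,
\[
\omega=\sL^{-1}\psi,\qquad\psi=D_0g+(\bB Du)_0\in C_b^1\cap L^p(\mu).
\]
So $\omega=\sL^{-1/2}\gamma'$ with $\gamma'=\sL^{-1/2}\psi\in C_b^1\cap L^p(\mu)$. The operator $\sL^{-1/2}$ is injective on $L^p(\mu)$. Hence Lemma~\ref{L:main} with $j=0$ and $\beta=\frac12$ shows that $\|\gamma'\|_p\leqslant C\|g\|_p$. Now apply the same lemma with $j=\beta=0$ to the $\R^m$-valued function $\gamma'$:
\[
\|D_0^2u\|_p=\|D_0\sL^{-1/2}\gamma'\|_p\leqslant C\|\gamma'\|_p\leqslant C\|g\|_p .
\]
The last assertion of the theorem follows by taking $g=(a+L)u$.
\end{proof}

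\section{Examples}

\begin{itemize}
\item[(1)] (Hypoelliptic Ornstein--Uhlenbeck operators) Let $G=0$ and $b=0$. Let $B$ be stable, let $(B,\sigma)$ satisfy the Kalman condition, and let $\mu$ be the invariant Gaussian measure. The set $(a+L)^{-1}C_c^\infty$ is a core for $L$. So \eqref{second} shows that every $u$ in the domain of $L$ in $L^p(\mu)$ has $D_0^2u\in L^p(\mu)$.

The operator $a+L$ has bounded imaginary powers \cite{HP}. Hence, for $1\leqslant j\leqslant k$, \eqref{first} also embeds this domain in the complex interpolation space of order $2/(2j+1)$ between $L^p(\mu)$ and $\{u\in L^p(\mu):D_ju\in L^p(\mu)\}$. These are the orders $2,\frac23,\frac25,\dots$ found in \cite{FL} for $p=2$.

\item[(2)] (Langevin dynamics) On $\R^n_q\times\R^n_v$ let
\[
-L=\Delta_v+v\cdot\nabla_q-(v+\nabla\varphi(q))\cdot\nabla_v,\qquad\dd\mu=e^{-\varphi(q)-|v|^2/2}\dd q\,\dd v,
\]
where the derivatives of $\varphi$ of order at least two are bounded. With $B(q,v)=(v,0)$ we have $k=1$, $C_0=C_1=0$, $D_0=\nabla_v$ and $D_1=\nabla_q$. Therefore
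\[
\|\nabla_v^2(a+L)^{-1}g\|_p+\|\nabla_q(a+L)^{-3/2}g\|_p\leqslant C\|g\|_p ,
\]
where $a$ and $C$ depend only on $p$ and $\sup\|\nabla^2\varphi\|$. The same holds for a non-gradient force and any of its stationary measures.

\item[(3)] (The kinetic Kolmogorov equation) Add a time coordinate with constant drift, and take $G=0$ and Lebesgue measure on $\R^{1+2n}$. The dilations $(t,q,v)\mapsto(\lambda^2t,\lambda^3q,\lambda v)$ remove the lower order term. For $u\in C_c^\infty$ we get
\[
\|\nabla_v^2u\|_p\leqslant C_p\|(\partial_t+v\cdot\nabla_q+\Delta_v)u\|_p ,
\]
with $C_p$ independent of $n$.

\item[(4)] (Semilinear stochastic PDE) Consider the Galerkin approximations of $\dd X=(BX+G(X))\dd s+\sqrt2\,\dd W$ in a Hilbert space. Here $B$ is dissipative and possibly unbounded, and $G$ is Lipschitz with smooth finite-dimensional approximations as in Theorem~\ref{T:ell} (ii). Neither $B=B^*$ nor a potential for $G$ is assumed. That theorem bounds the Hilbert--Schmidt norm of the Hessian in $L^p$ of any invariant measure, uniformly along the approximation.

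\item[(5)] (Incompressible flows) Let $F$ be divergence free, with \eqref{onesided}, and let $\mu$ be Lebesgue measure. Theorem~\ref{T:ell} (i) bounds $\nabla(a-\Delta-F\cdot\nabla)^{-1/2}$ on $L^p(\R^d)$ as soon as $a$ exceeds the upper bound $\kappa$ for the rate of strain. The bound is independent of the vorticity and of $d$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bakry} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, 1987.
\bibitem{BO} R. Ba\~nuelos, A. Os\k ekowski, \emph{Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space}, J. Funct. Anal. 269 (2015).
\bibitem{Bou} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).
\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, \emph{Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators}, Math. Z. 266 (2010).
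\bibitem{CDLY} P. Chen, X. T. Duong, J. Li, L. Yan, \emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.
\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.
\bibitem{CW} R. Coifman, G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series 31, AMS.
\bibitem{CD} T. Coulhon, X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{DL} G. Da Prato, A. Lunardi, \emph{Sobolev regularity for a class of second order elliptic PDE's in infinite dimension}, Ann. Probab. 42 (2014).
\bibitem{DPS} K. Domelevo, S. Petermichl, K. A. \v Skreb, \emph{Continuous sparse domination and dimensionless weighted estimates for the Bakry Riesz vector}, arXiv preprint, 2022.
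\bibitem{DY} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form}, Arch. Ration. Mech. Anal. 245 (2022).
\bibitem{FL} B. Farkas, A. Lunardi, \emph{Maximal regularity for Kolmogorov operators in $L^2$ spaces with respect to invariant measures}, J. Math. Pures Appl. 86 (2006).
\bibitem{FS} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).
\bibitem{GL} D. P. Gaver, P. A. W. Lewis, \emph{First-order autoregressive gamma sequences and point processes}, Adv. Appl. Probab. 12 (1980).
\bibitem{GW} A. Guillin, F.-Y. Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations 253 (2012).
\bibitem{GV} R. Gundy, N. Varopoulos, \emph{Les transformations de Riesz et les int\'egrales stochastiques}, C. R. Acad. Sci. Paris 289 (1979).
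\bibitem{HN} B. Helffer, F. Nier, \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}, Lecture Notes in Math. 1862, 2005.
\bibitem{HP} M. Hieber, J. Pr\"uss, \emph{Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle}, Adv. Differential Equations 3 (1998).
\bibitem{Lacey} M. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017).
\bibitem{Li} X.-D. Li, \emph{Martingale transforms and $L^p$-norm estimates of Riesz transforms on complete Riemannian manifolds}, Probab. Theory Related Fields 141 (2008).
\bibitem{Lun} A. Lunardi, \emph{On the Ornstein--Uhlenbeck operator in $L^2$ spaces with respect to invariant measures}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{LMP} A. Lunardi, G. Metafune, D. Pallara, \emph{The Ornstein--Uhlenbeck semigroup in finite dimension}, Philos. Trans. Roy. Soc. A 378 (2020).
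\bibitem{MvN} J. Maas, J. van Neerven, \emph{Boundedness of Riesz transforms for elliptic operators on abstract Wiener spaces}, J. Funct. Anal. 257 (2009).
\bibitem{MPRS} G. Metafune, J. Pr\"uss, A. Rhandi, R. Schnaubelt, \emph{The domain of the Ornstein--Uhlenbeck operator on an $L^p$-space with invariant measure}, Ann. Sc. Norm. Super. Pisa (5) 1 (2002).
\bibitem{Meyer} P.-A. Meyer, \emph{Transformations de Riesz pour les lois gaussiennes}, S\'eminaire de Probabilit\'es XVIII, 1984.
\bibitem{vNV} J. van Neerven, M. Veraar, \emph{Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes}, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022).
\bibitem{WZ} F.-Y. Wang, X. Zhang, \emph{Derivative formula and applications for degenerate diffusion semigroups}, J. Math. Pures Appl. 99 (2013).
\end{thebibliography}

\end{document}
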